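\documentclass[12pt,a4paper]{amsart}
\usepackage[top=35mm, bottom=35mm, left=30mm, right=30mm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{Mean equicontinuity and FC-hypercentral groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qiu and Zhao proved that mean equicontinuity, equicontinuity in the mean and Weyl mean equicontinuity agree for continuous maps of compact metric spaces. We determine all countable amenable groups, and all countable cancellative left amenable monoids, for which this holds along every F{\o}lner sequence. It holds exactly when the group (of fractions) is FC-hypercentral; for a finitely generated group this means virtually nilpotent. In every other case the three notions are pairwise different.

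We also treat almost connected amenable groups. For these, mean equicontinuity along a F{\o}lner sequence always implies Weyl mean equicontinuity if and only if all quotients of the group are unimodular.
\end{abstract}
\maketitle

\section{Introduction}

In this note a \emph{dynamical system} $(X,S)$ is a continuous action of an amenable group or monoid $S$ on a compact metric space $(X,d)$. A single continuous map corresponds to $S=\Z_+$. For a left F{\o}lner sequence $\F=(F_n)$ in $S$ put
\[
d_n^{\F}(x,y)=\frac1{|F_n|}\int_{F_n}d(gx,gy)\,dg,\qquad
D_\F=\limsup_{n\to\infty}d_n^\F,\qquad D=\sup_{\F}D_\F .
\]
The system is \emph{$\F$-mean equicontinuous} if $D_\F(x,y)\to0$ as $d(x,y)\to0$. It is \emph{$\F$-equicontinuous in the mean} if the same holds for $\sup_n d_n^\F$, and \emph{Weyl mean equicontinuous} if it holds for $D$. Each of the last two properties implies the first.

For a single map and $F_n=\{0,\dots,n-1\}$, mean equicontinuity goes back to Fomin \cite{F51} and was studied systematically by Li, Tu and Ye \cite{LTY}. For minimal maps it was identified with Weyl mean equicontinuity in \cite{DG}, and with equicontinuity in the mean in \cite{HLTXY}. Qiu and Zhao \cite[Theorems 3.8 and 5.1]{QZ} proved both equivalences without minimality.

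Fuhrmann, Gr\"oger and Lenz \cite{FGL} showed that $\F$-mean equicontinuity implies Weyl mean equicontinuity when the acting group is abelian, or when the system has an invariant measure of full support. Li, Ye and Yu \cite[Question 7]{LYY} asked whether this is true in general. Fuhrmann, Gr\"oger and Hauser \cite{FGH} answered no, with an action of the lamplighter group; see also the recent work of Hauser and Liu \cite{HL}. To our knowledge, it has not been determined for which groups the implication holds.

We settle this for all countable groups and cancellative monoids (Theorem \ref{main}). If the group of fractions $G$ of $S$ is FC-hypercentral, then the three notions coincide and do not depend on $\F$. Otherwise there is a single system which separates each pair of them. Thus, for a finitely generated amenable group, the theorem of Qiu and Zhao holds if and only if the group is virtually nilpotent. The same condition on $G$ decides whether continuity of the limits of F{\o}lner averages forces all orbit closures to be uniquely ergodic. That implication was known for abelian groups \cite{DW,CKLP,XZ} and known to fail for the lamplighter group \cite{FGH}.

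The positive half holds for locally compact groups too (Theorem \ref{positive}), so it covers all nilpotent Lie groups. The converse does not: it fails for a Lie group with two components (Example \ref{sol}). For almost connected amenable groups we find the correct criterion, which is that every quotient be unimodular (Theorem \ref{lie}). We do not obtain a criterion for arbitrary locally compact groups.

FC-hypercentral groups are also exactly the countable Choquet--Deny groups, by work of Jaworski \cite{J} and of Frisch, Hartman, Tamuz and Vahidi Ferdowsi \cite{FHTV}. (For Choquet--Deny Lie groups see \cite{BF}.) We use no results on random walks, but we borrow ideas from that subject. The elements $t_j$ in Section 4 are a form of the switching elements of \cite{FHTV}, and our recursion resembles the tree structures of Erschler and Kaimanovich \cite{EK}. The relation between unbounded conjugacy classes and one-sided invariance goes back to Paterson \cite{P} and Milnes \cite{M}. The projection $P$ of Section 3 comes from \cite{FGH}. The F{\o}lner sets of Section 5 are modelled on an example given there for the homeomorphism group of the interval.

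\medskip

Section 2 fixes the notation. Section 3 proves the equivalences for FC-hypercentral groups. Section 4 constructs the counterexample and completes the classification in the countable case. Section 5 deals with almost connected groups.

\section{Preliminaries}

\subsection{F{\o}lner sequences}
We work in one of two settings.
\begin{itemize}
\item[(C)] $S$ is a countable cancellative monoid which has a F{\o}lner sequence, and $|\cdot|$ is counting measure.
\item[(L)] $S=G$ is a locally compact second countable amenable group, and $|\cdot|$ is a left Haar measure.
\end{itemize}
A \emph{F{\o}lner sequence} consists of compact sets $F_n\subset S$ of positive measure such that $|sF_n\triangle F_n|/|F_n|\to0$ for every $s\in S$. In setting (C) any two sets $sS$ and $s'S$ meet. By Ore's theorem $S$ therefore embeds in its \emph{group of fractions} $G=SS^{-1}$, and F{\o}lner sequences of $S$ are F{\o}lner sequences of $G$.

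Replacing each $F_n$ by a finite disjoint union of right translates $F_ns$, $s\in S$, gives a F{\o}lner sequence again. The average of $\varphi(g)$ over $F_ns$ equals the average of $\varphi(gs)$ over $F_n$. In particular
\begin{equation}\label{subinv}
D(sx,sy)\le D(x,y)\qquad(s\in S),
\end{equation}
with equality if $S$ is a group.

\subsection{FC-hypercentral groups}
Quotients are always taken by closed normal subgroups. An element of a group is \emph{bounded} if its conjugacy class is relatively compact. The bounded elements form a normal subgroup. We call $G$ \emph{FC-hypercentral} if every non-trivial quotient of $G$ has a bounded element other than the identity $e$.

For countable groups this is the usual notion. It says that $G$ has no \emph{ICC} quotient, that is, no non-trivial quotient in which all conjugacy classes except $\{e\}$ are infinite. Virtually nilpotent groups are FC-hypercentral, and for finitely generated groups the converse holds \cite{DM,Mc}.

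\subsection{Invariant measures}
For a system $(Y,S)$, let $M(Y,S)$ be the set of invariant Borel probability measures. Given $\F$, write
\[
A_nf(y)=\frac1{|F_n|}\int_{F_n}f(gy)\,dg .
\]
We use two standard facts. First, for any points $y_n\in Y$, every weak$^*$ limit point of the measures $f\mapsto A_nf(y_n)$ is invariant. Hence $A_nf\to0$ uniformly if $f\in C(Y)$ has integral zero for all invariant measures.

Second, for $\mu\in M(Y,S)$ and $f\in L^2(\mu)$, the sequence $A_nf$ converges in $L^2(\mu)$ to an invariant function. This is the mean ergodic theorem. Its usual proof applies to monoids: the functions $k-k\circ s$ span a dense subspace of the orthogonal complement of the invariant functions, and $A_n(k-k\circ s)\to0$.

\section{Mean equicontinuity and FC-hypercentral groups}

Here we prove the positive half of the classification, in both settings (C) and (L).

\subsection{Continuous averages}
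We say that $(Y,S)$ has \emph{continuous averages along $\F$} if, for each $f\in C(Y)$, the sequence $A_nf$ converges pointwise to a continuous function. This function is denoted by $Pf$. Then $Pf(y)=\int f\,d\mu_y$, where $\mu_y$ is an invariant measure carried by $\overline{Sy}$. The next three lemmas are essentially known, see \cite[Section 3]{FGH} and also \cite{FGL,XZ,BI}. We include the short proofs.

\begin{lem}\label{subseq}
If $(X,S)$ is $\F$-mean equicontinuous, then $(X\times X,S)$ has continuous averages along a subsequence of $\F$.
\end{lem}
\begin{proof}
If $f$ is $\Lambda$-Lipschitz for the sum metric on $X\times X$, then
\[
\limsup_{n\to\infty}|A_nf(x,y)-A_nf(x',y')|\le\Lambda\bigl(D_\F(x,x')+D_\F(y,y')\bigr).
\]
Take a countable family of Lipschitz functions which is dense in $C(X\times X)$. Choose a subsequence along which their averages converge at every point of a countable dense set. By the inequality they converge everywhere, and the limits are continuous. Uniform approximation extends this to all of $C(X\times X)$.
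\end{proof}

\begin{lem}\label{projection}
Let $(Y,S)$ have continuous averages along $\F$, let $f\in C(Y)$, and put $u=Pf$.
\begin{enumerate}
\item $\int u\,d\mu=\int f\,d\mu$ for all $\mu\in M(Y,S)$. In particular $Pu=u$.
\item If $C\subset S$ is compact and non-empty, then the continuous function
\[
w_C(y)=\max_{a\in C}|u(ay)-u(y)|
\]
satisfies $Pw_C=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Since $\int A_nf\,d\mu=\int f\,d\mu$, (1) follows by dominated convergence; taking $\mu=\mu_y$ gives $Pu=u$. Let $\mu\in M(Y,S)$ and $a\in S$. By the mean ergodic theorem $u\circ a=u$ holds $\mu$-almost everywhere, and by continuity it holds on $\supp\mu$. So $w_C$ vanishes on $\supp\mu_y$ for each $y$.
\end{proof}

We say that $S$ has \emph{property} (U) if, in every system $(Y,S)$ with continuous averages along some F{\o}lner sequence, all orbit closures are uniquely ergodic.

\begin{lem}\label{uniform}
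\begin{enumerate}
\item Let $(Y,S)$ have continuous averages. Then all orbit closures are uniquely ergodic if and only if all functions $Pf$ are $S$-invariant.
\item Suppose that $S$ has property {\rm(U)} and that $(X,S)$ is $\F$-mean equicontinuous for some $\F$. Then $d_n^{\F'}\to D$ uniformly on $X\times X$ for every F{\o}lner sequence $\F'$. In particular $(X,S)$ is Weyl mean equicontinuous and $\F'$-equicontinuous in the mean.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $\overline{Sy}$ is uniquely ergodic, then $\mu_{sy}=\mu_y$ for all $s\in S$. Conversely, an invariant $Pf$ is constant on $\overline{Sy}$. So every invariant measure $\mu$ on $\overline{Sy}$ satisfies $\int f\,d\mu=\int Pf\,d\mu=Pf(y)$.

(2) By Lemma \ref{subseq} and (1), the function $Pd$ on $X\times X$ is defined, continuous and invariant. By Lemma \ref{projection}, $d-Pd$ has integral zero for every invariant measure. Its averages along $\F'$ are $d_n^{\F'}-Pd$, so these tend to $0$ uniformly. Hence $D=Pd$. Finally, a uniformly convergent sequence in $C(X\times X)$ is equicontinuous, and all the functions $d_n^{\F'}$ vanish on the diagonal.
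\end{proof}

\subsection{Invariance of the averages}
Let $(Y,S)$ have continuous averages along $\F$. Call a normal subgroup $N$ of $G$ \emph{inessential} if
\[
u(sy)=u(s'y)\quad\text{for all }u\in PC(Y),\ y\in Y\text{ and }s,s'\in S\text{ with }s's^{-1}\in N.
\]
The trivial subgroup is inessential, and so is the union of a chain of inessential subgroups. Hence there is a maximal one. In setting (L) the condition says that $u\circ h=u$ for all $h\in N$, so a maximal inessential subgroup is closed. The following proposition is the key step.

\begin{prop}\label{key}
If $N$ is a maximal inessential subgroup, then $G/N$ has no bounded element other than $e$.
\end{prop}
\begin{proof}
Let $N'\supset N$ be the preimage in $G$ of the group of bounded elements of $G/N$. It suffices to show that $N'$ is inessential. Fix $s,s'\in S$ with $s's^{-1}\in N'$, and put $c_g=(gs')(gs)^{-1}$ for $g\in S$. These elements are conjugates of $s's^{-1}$.

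We claim that there is a compact set $C\subset S$ with the following property:
\begin{equation}\label{claim}
\text{for each }g\in S\text{ there are }a,b\in C\text{ with }ac_gb^{-1}\in N.
\end{equation}
In setting (L), choose a compact set $C\ni e$ whose image contains the conjugacy class of $s's^{-1}N$, and take $a=e$. In setting (C), the coset $c_gN$ takes only finitely many values, so it is enough to find $a,b\in S$ for one given $g$. Write $c_g=pq^{-1}$ with $p=gs'$ and $q=gs$. The centralizer of $c_gN$ has finite index in $G/N$, so it contains $q^kN$ for some $k\ge1$. Then $a=q^k$ and $b=pq^{k-1}$ lie in $S$, and $ac_gN=c_gq^kN=bN$. This proves the claim.

Let $u\in PC(Y)$, $y\in Y$ and $g\in S$, and take $a,b$ as in \eqref{claim}. Then $(ags')(bgs)^{-1}\in N$, so $u(ags'y)=u(bgsy)$. Therefore
\[
|u(gs'y)-u(gsy)|\le w_C(gs'y)+w_C(gsy).
\]
Average over $g\in F_n$ and let $n\to\infty$. By Lemma \ref{projection},
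\[
|u(s'y)-u(sy)|=|Pu(s'y)-Pu(sy)|\le Pw_C(s'y)+Pw_C(sy)=0.\qedhere
\]
\end{proof}

\begin{thm}\label{positive}
In setting {\rm(C)} or {\rm(L)}, suppose that $G$ is FC-hypercentral. Then $S$ has property {\rm(U)}. For every system $(X,S)$ and every F{\o}lner sequence $\F$, the following are equivalent:
\begin{enumerate}
\item $(X,S)$ is $\F$-mean equicontinuous;
\item $(X,S)$ is $\F$-equicontinuous in the mean;
\item $(X,S)$ is Weyl mean equicontinuous.
\end{enumerate}
\end{thm}
\begin{proof}
For any system with continuous averages, Proposition \ref{key} shows that $G$ itself is inessential. So every $Pf$ is invariant, and Lemma \ref{uniform} gives both assertions.
\end{proof}

\begin{rem}
The list of equivalent conditions in \cite[Theorem 4.3]{QZ} also includes the equality of the regionally proximal and Banach proximal relations, and measure-theoretic isomorphism with the maximal equicontinuous factor. For actions of any countable amenable group, these two conditions are equivalent to Weyl mean equicontinuity \cite{FGL,H}. So for countable FC-hypercentral groups they may be added to the list in Theorem \ref{positive}.
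\end{rem}

\section{Mean equicontinuity and ICC quotients}

This section takes place in setting (C). Its goal is the main result of the note.

\begin{thm}\label{main}
Let $S$ be a countable cancellative monoid which has a F{\o}lner sequence (for example, a countable amenable group), and let $G$ be its group of fractions. The following are equivalent:
\begin{enumerate}
\item $G$ is FC-hypercentral;
\item for every F{\o}lner sequence $\F$, every $\F$-mean equicontinuous system $(X,S)$ is Weyl mean equicontinuous;
\item for every $\F$, every $\F$-mean equicontinuous system $(X,S)$ is $\F$-equicontinuous in the mean;
\item for every $\F$, every system $(X,S)$ which is $\F$-equicontinuous in the mean is Weyl mean equicontinuous;
\item $S$ has property {\rm(U)}.
\end{enumerate}
\end{thm}

It remains to construct a counterexample when (1) fails. So let $\pi\colon G\to H$ be a homomorphism onto an ICC group. Note that $H$ is infinite.

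\subsection{A slowly oscillating function}

\begin{lem}\label{switch}
For finite sets $K\subset H\setminus\{e\}$ and $L\subset H$ there is $t\in\pi(S)\setminus L$ such that $tKt^{-1}\cap L=\emptyset$.
\end{lem}
\begin{proof}
The elements of $G$ whose images violate one of the two conditions form a finite union of left cosets. These are cosets of $\ker\pi$ or of preimages of centralizers of elements of $K$, and all these subgroups have infinite index. Such a coset $A$ has infinitely many pairwise disjoint left translates $gA$. For a F{\o}lner sequence $(F_n)$ in $S$ we have $|F_n\cap gA|=|F_n\cap A|+o(|F_n|)$, and hence $|F_n\cap A|=o(|F_n|)$. So the cosets do not cover $F_n$ when $n$ is large.
\end{proof}

Enumerate $H\setminus\{e\}$, give the $i$-th element and its inverse the weight $i$, and let $\ell$ be the resulting word length. The balls $B(r)=\{h:\ell(h)\le r\}$ are finite, and $\rho(g,h)=\ell(gh^{-1})$ is a right invariant metric on $H$.

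\begin{lem}\label{function}
There are a function $u\colon H\to[0,1]$, numbers $1=r_0<r_1<\cdots$ tending to infinity, and elements $t_j\in\pi(S)$ and $g_j\in H\setminus B(r_{j-1})$, such that the following hold for all $j\ge1$ and $a\in B(r_{j-1})$.
\begin{enumerate}
\item $|u(g)-u(g')|\le\rho(g,g')/(3jr_{j-1})$ for all $g,g'\notin B(r_{j-1})$.
\item $|u(at_jg)-u(g)|\le1/j$ whenever $\ell(g)\le r_{j-1}$ or $\ell(g)>r_{j+1}$.
\item $u(g_j)=0$, $u(t_jg_j)=1$ and $u(at_jg_j)\ge2/3$.
\item $at_j\in B(r_j)\setminus B(r_{j-1})$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $u=0$ on $B(r_0)$. Suppose that $r_{j-1}$ and the values of $u$ on $B=B(r_{j-1})$ have been defined, and let $R_j=3jr_{j-1}$. Since $\rho(th,th')=\ell(thh'^{-1}t^{-1})$, Lemma \ref{switch} gives $t_j\in\pi(S)$ with
\[
\ell(t_j)\ge R_j+2r_{j-1},\qquad \rho(t_jh,t_jh')\ge R_j\quad\text{for distinct }h,h'\in B.
\]
Next choose $g_j$ with $\ell(g_j)$ so large that both $g_j$ and $t_jg_j$ are at distance at least $R_j$ from the finite set $B\cup t_jB$. Note that $\rho(t_jg_j,g_j)=\ell(t_j)\ge R_j$.

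Call the points $t_jh$ ($h\in B$) and $t_jg_j$ \emph{centres}, and give them the heights $\eta(t_jh)=u(h)$ and $\eta(t_jg_j)=1$. Each centre is at distance at least $R_j$ from the other centres, from $B$ and from $g_j$. Define
\[
u_j(g)=\max_{c\text{ a centre}}\ \eta(c)\max\{0,\,1-\rho(g,c)/R_j\}.
\]
This function is $1/R_j$-Lipschitz, equals $\eta$ at the centres, and vanishes on $B\cup\{g_j\}$. Choose $r_j\ge\ell(g_j)$ such that $r_j\ge R_j+\ell(c)$ for every centre $c$. Then $u_j$ vanishes outside $B(r_j)$. Set $u=u_j$ on $B(r_j)\setminus B$. This completes the recursion. Since $t_j$ is a centre,
\[
r_j\ge R_j+\ell(t_j)\ge 3r_{j-1},
\]
and (4) follows from this and the lower bound on $\ell(t_j)$.

Outside $B(r_{j-1})$ we have $u=\sup_{i\ge j}u_i$. As the $R_i$ increase, this gives (1).

If $c$ is a centre of step $j$, then $\rho(ac,c)\le r_{j-1}<R_j$. So $ac\notin B(r_{j-1})$, and (1) gives $|u(ac)-\eta(c)|\le1/(3j)$. This proves (3), and also (2) when $\ell(g)\le r_{j-1}$.

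Finally let $\ell(g)>r_{j+1}$. Then $\rho(at_jg,g)=\ell(at_j)\le r_j$ by (4), so $\ell(at_jg)>r_{j+1}-r_j\ge r_j$. Applying (1) with $j+1$ in place of $j$ gives $|u(at_jg)-u(g)|\le 1/(3j+3)$.
\end{proof}

\subsection{The system}
Let $H$ act on $[0,1]^H$ by $(gx)(h)=x(hg)$. We use the metric
\[
d(x,y)=\sum_{h\in H}\omega_h|x(h)-y(h)|,\qquad\text{where }\omega_h>0\text{ and }\sum_h\omega_h=1.
\]
Let $X=\overline{Hu}$, and let $S$ act on $X$ through $\pi$.

\begin{prop}\label{counter}
The system $(X,S)$ is not Weyl mean equicontinuous. Every F{\o}lner sequence $(E_n)$ in $S$ gives rise to F{\o}lner sequences $\F$ and $\F'$, where $F_n$ is a right translate of $E_n$ and $F_n'$ is a disjoint union of $n$ such translates, such that:
\begin{enumerate}
\item $(X,S)$ is $\F$-mean equicontinuous, but not $\F$-equicontinuous in the mean;
\item $(X,S)$ is $\F'$-equicontinuous in the mean.
\end{enumerate}
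\end{prop}
\begin{proof}
By Lemma \ref{function}(1), for each fixed $h$ we have $u(hg)-u(g)\to0$ as $\ell(g)\to\infty$. So every point of $X\setminus Hu$ is a constant function, and thus a fixed point. Also $x_j:=g_ju$ converges to the zero function $\mathbf 0$, because $u(g_j)=0$.

For $x\in X$ let $\bar x$ be the constant function with value $x(e)$, and put
\[
\ep_j=\frac1j+\sum_{\ell(h)>r_{j-1}/2}\omega_h .
\]
This sequence decreases to $0$. We claim that, for each $x\in X$, all but at most two indices $j$ satisfy
\[
d(at_jx,\bar x)\le\ep_j\qquad\text{for all }a\in B(r_{j-1}/2).
\]
This is trivial if $x$ is constant. If $x=gu$, the left side equals $\sum_h\omega_h|u(hat_jg)-u(g)|$. By Lemma \ref{function}(2) it is at most $\ep_j$ unless $r_{j-1}<\ell(g)\le r_{j+1}$, which happens for at most two $j$.

Put $\sigma(x,y)=|x(e)-y(e)|=d(\bar x,\bar y)$. By the claim, for each pair $x,y\in X$, all but at most four indices $j$ satisfy
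\begin{equation}\label{four}
|d(at_jx,at_jy)-\sigma(x,y)|\le2\ep_j\qquad\text{for all }a\in B(r_{j-1}/2).
\end{equation}
For the remaining indices the left side is at most $1$.

Choose $\tau_j\in S$ with $\pi(\tau_j)=t_j$, and choose $j_1<j_2<\cdots$ with $\pi(E_n)\subset B(r_{j_n-1}/2)$. Define
\[
F_n=E_n\tau_{j_n},\qquad F_n'=\bigcup_{j=j_n}^{j_n+n-1}E_n\tau_j .
\]
The union is disjoint by Lemma \ref{function}(4), so $\F$ and $\F'$ are F{\o}lner sequences. By \eqref{four},
\[
d_n^\F\to\sigma\ \text{ pointwise},\qquad \sup_{X\times X}|d_n^{\F'}-\sigma|\le2\ep_{j_n}+\frac4n\to0 .
\]
Since $\sigma\le d/\omega_e$, the system is $\F$-mean equicontinuous. Since the second convergence is uniform, it is $\F'$-equicontinuous in the mean.

On the other hand, Lemma \ref{function}(3) gives $d_n^\F(x_{j_n},\mathbf0)\ge2\omega_e/3$ for all $n$, although $x_{j_n}\to\mathbf0$. So the system is not $\F$-equicontinuous in the mean. Finally, by \eqref{subinv},
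\[
D(x_j,\mathbf0)\ge D_\F(t_jx_j,\mathbf0)=u(t_jg_j)=1
\]
for all $j$. So it is not Weyl mean equicontinuous.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{positive} gives (1)$\Rightarrow$(5). By Lemma \ref{uniform}, (5) implies (2) and (3). Clearly (2) implies (4). If (1) fails, then Proposition \ref{counter} shows that both (3) and (4) fail.
\end{proof}

\begin{cor}
For a finitely generated amenable group, each of the conditions {\rm(2)--(5)} of Theorem \ref{main} holds if and only if the group is virtually nilpotent.
\end{cor}

\begin{rem}
The sequences $\F$ and $\F'$ can also be made increasing, with union $S$. Pass to a sparse subsequence, and add to its $n$-th set all earlier sets and the first $n$ elements of $S$. This changes the averages by amounts which tend uniformly to zero, so conclusions (1) and (2) of Proposition \ref{counter} persist.
\end{rem}

\section{Mean equicontinuity and unimodular quotients}

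We now turn to setting (L). Recall that $G$ is \emph{almost connected} if its quotient by the identity component $G^0$ is compact. For such groups the answer takes a different form.

\begin{thm}\label{lie}
Let $G$ be an almost connected, locally compact, second countable amenable group. The following are equivalent:
\begin{enumerate}
\item every quotient of $G$ is unimodular;
\item $G$ has property {\rm(U)};
\item for every F{\o}lner sequence $\F$, every $\F$-mean equicontinuous system $(X,G)$ is Weyl mean equicontinuous;
\item for every $\F$, every system $(X,G)$ which is $\F$-equicontinuous in the mean is Weyl mean equicontinuous.
\end{enumerate}
\end{thm}

\subsection{Lemmas on Lie groups}
We use the following classical facts, see \cite{MZ,Pbook}. An almost connected locally compact group has a compact normal subgroup whose quotient is a Lie group with finitely many components. A connected amenable Lie group is compact modulo its radical.

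Let $H$ be an amenable Lie group with finitely many components, let $R$ be the nilradical of $H^0$, and let $Q=H/R$. The Lie algebra of $Q$ is reductive, and its semisimple part is of compact type. Hence $Q^0=ZK$, where $Z$ is the identity component of the centre of $Q^0$ and $K$ is a compact normal subgroup. The maximal compact subgroup of $R$ is a torus which is normal in $H$. If it is trivial, then $R$ is simply connected.

\begin{lem}\label{blocks}
Let $V$ be a finite-dimensional irreducible real representation of $Q$. There is an inner product on $V$ and an orthogonal decomposition $V=V_1\oplus\dots\oplus V_k$ with the following property. Each $q\in Q$ maps each $V_i$ onto some $V_{q(i)}$ by a similarity, of ratio $\lambda_i(q)$ say, and the resulting action on $\{1,\dots,k\}$ is transitive.
\end{lem}
\begin{proof}
By Clifford's theorem, $V$ is a direct sum of irreducible $Q^0$-modules $W$. Put $\chi_W(q)=|\det(q|_W)|^{1/\dim W}$. The group $Z$ acts on $W$ by elements of the commutant. This is a real division algebra, so its elements of determinant $\pm1$ form a compact group. As $K$ is compact, the operators $\chi_W(q)^{-1}q|_W$, $q\in Q^0$, form a bounded group.

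Let $V_1,\dots,V_k$ be obtained by adding up the irreducible submodules with the same $\chi_W$. The group $Q$ permutes these spaces, and does so transitively since $V$ is irreducible. The stabilizer of $V_1$ contains $Q^0$ with finite index. So its action on $V_1$, rescaled to have determinant $\pm1$, is bounded and preserves an inner product. Transport this inner product to the other $V_i$ by elements of $Q$.
\end{proof}

\begin{lem}\label{affine}
Let $G$ be as in Theorem \ref{lie}, and suppose that $G$ has a non-unimodular quotient. Then $G$ acts continuously by affine maps on a non-zero Euclidean space $V=V_1\oplus\dots\oplus V_k$ in such a way that:
\begin{enumerate}
\item the linear parts permute the $V_i$ by similarities;
\item every translation of $V$ is induced by an element of $G$;
\item some $\zeta\in G$ fixes $0$ and maps each $V_i$ to itself with ratio greater than $1$.
\end{enumerate}
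\end{lem}
\begin{proof}
Dividing by a compact normal subgroup preserves non-unimodularity. So $G$ has a non-unimodular quotient $H$ which is a Lie group with finitely many components. Take one of least dimension. Then $R$ is simply connected.

The homomorphism $\delta=|\det\Ad|$ is non-trivial on $H$ and trivial on $R$, so it is defined on $Q$. Since $Q/Z$ is compact, there is $z_0\in Z$ with $\delta(z_0)>1$. Let $z\in Z$ be the product of the conjugates of $z_0$ by coset representatives of $Q/Q^0$. Then $z$ is central in $Q$ and $\delta(z)>1$.

A lift of $z$ to $H$ acts trivially on the Lie algebra of $Q$. It therefore has an eigenvalue of modulus greater than $1$ on the Lie algebra of $R$. The eigenvalues there are products of eigenvalues of $z$ on the vector group $W=R/[R,R]$. So $z$ has an eigenvalue of modulus greater than $1$ on $W$.

Let $W_0\neq W$ be the sum of the generalized eigenspaces of $z$ for the eigenvalues of modulus at most $1$. It is $Q$-invariant because $z$ is central. Let $V$ be an irreducible quotient of $W/W_0$. Then $V=R/R'$ for a closed normal subgroup $R'$ of $H$, and all eigenvalues of $z$ on $V$ have modulus greater than $1$.

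The group $H'=H/R'$ contains $V$ as a normal subgroup, and $H'/V=Q$. Let $\tilde z\in H'$ be a lift of $z$. The coset $V\tilde z$ is invariant under conjugation by $H'$. Since $1-z$ is invertible on $V$, the map $v\mapsto v\tilde zv^{-1}$ is a homeomorphism from $V$ onto $V\tilde z$. In this coordinate, conjugation by $h\in H'$ is the affine map $v\mapsto h\cdot v+b(h)$, where $b(h)$ is the coordinate of $h\tilde zh^{-1}$. The subgroup $V$ acts by translations, and $\tilde z$ fixes $0$.

Lemma \ref{blocks} now gives (1). Since $z\in Q^0$ preserves each $V_i$, any lift $\zeta\in G$ of $\tilde z$ satisfies (3).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{lie}]
Lemma \ref{uniform} gives (2)$\Rightarrow$(3), and (3)$\Rightarrow$(4) is clear.

(1)$\Rightarrow$(2). Let $(Y,G)$ have continuous averages along $\F$, and let $N$ be a maximal inessential subgroup. By Lemma \ref{uniform} it suffices to show that $H=G/N$ is trivial. Suppose that it is not.

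By Proposition \ref{key}, $H$ has no non-trivial compact normal subgroup. So $H$ is a Lie group with finitely many components, and $R$ is simply connected. Moreover $R$ is non-trivial: otherwise $Z$ would be trivial too, and $H$ would be compact. Let $V$ be a minimal non-zero $H$-invariant subspace of the centre of $R$, and decompose it as in Lemma \ref{blocks}. Since $H$ and $H/V$ are unimodular, every $g\in G$ has determinant $\pm1$ on $V$. Thus $\prod_i\lambda_i(g)=1$, and $\lambda_i(g)\le1$ for at least one $i$. After passing to a subsequence of $\F$, we find an index $i_0$ such that
\begin{equation}\label{contract}
|\{g\in F_n:\lambda_{i_0}(g)\le1\}|\ge|F_n|/k\qquad\text{for all }n.
\end{equation}

Fix $u\in PC(Y)$. As $N$ is inessential, $u(vy)$ is well defined for $v\in H$. Put
\[
M_i=\sup\{|u(vy)-u(y)|:v\in V_i,\ y\in Y\},\qquad M=\max_iM_i .
\]
Since $Pu=u$, for $v\in V_i$ and $y\in Y$ we have
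\begin{equation}\label{osc}
u(vy)-u(y)=\lim_{n\to\infty}\frac1{|F_n|}\int_{F_n}\bigl(u((gvg^{-1})gy)-u(gy)\bigr)\,dg .
\end{equation}
Here $gvg^{-1}$ lies in $V_{g(i)}$ and has norm $\lambda_i(g)\|v\|$. So the integrand is bounded in absolute value by $M_{g(i)}$. If $\lambda_i(g)\le1$, it is also bounded by $w_C(gy)$, where $C\subset G$ is a compact set whose image contains the ball of radius $\|v\|$ in $V$. Since $Pw_C=0$, \eqref{contract} yields
\[
M_{i_0}\le(1-1/k)M.
\]
The only invariant probability measure on $\{1,\dots,k\}$ is the uniform one. So for each $i$ the index $g(i)$, $g\in F_n$, is asymptotically equidistributed, and \eqref{osc} gives
\[
M_i\le\frac1k\sum_{j=1}^kM_j\le\Bigl(1-\frac1{k^2}\Bigr)M\qquad\text{for every }i.
\]
Hence $M=0$. This holds for every $u$, so the preimage of $V$ in $G$ is inessential. This contradicts the maximality of $N$.

(4)$\Rightarrow$(1). Suppose that (1) fails, and take the affine action of Lemma \ref{affine}. Identifying $V_i$ with $V/\bigoplus_{j\ne i}V_j$, we obtain an action of $G$ on the disjoint union of the $V_i$ by affine similarities $g\colon V_i\to V_{g(i)}$. Let $O_i(g)\colon V_i\to V_{g(i)}$ be the isometric part of this map.

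Embed $V_i$ in its closed unit ball $X_i$ by $v\mapsto v/(1+\|v\|)$. The action extends continuously to the disjoint union $X$ of the $X_i$, where $g$ acts on the boundary sphere $\partial X_i$ as $O_i(g)$. Let $d$ be the Euclidean metric on each ball, and put distinct balls at distance $2$.

Fix unit vectors $p_i\in V_i$ and let $p=\sum_ip_i$. For $x\in X_i$ and $s\in[0,1]$ define
\[
\theta_x(s)=\frac{x-sp_i}{\|x-sp_i\|}\quad(x\in V_i),\qquad \theta_x(s)=x\quad(x\in\partial X_i),
\]
with the convention $\theta_x(s)=p_i$ when $x=sp_i$. The function $\theta_x$ either runs monotonically along an arc of a half great circle, or is constant apart from one jump. So its total variation is less than $4$. If $x_m\to x$, then $\theta_{x_m}(s)\to\theta_x(s)$ for all but at most one $s$. Hence
\[
\sigma(x,y)=\int_0^1\|\theta_x(s)-\theta_y(s)\|\,ds
\]
is continuous on $X_i\times X_i$.

Let $(E_n)$ be a F{\o}lner sequence in $G$. For $1\le l\le n$, let $\tau_{n,l}\in G$ induce the translation by $(l/n)p$, and put
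\[
t_{n,l}=\tau_{n,l}\,\zeta^{m_n}\tau_{n,l}^{-1}.
\]
This element acts on $V_i$ by $x\mapsto sp_i+\zeta^{m_n}(x-sp_i)$, where $s=l/n$. For fixed $n$, we choose $m_n$ so large that the following two conditions hold.
\begin{itemize}
\item[(a)] The sets $E_nt_{n,l}$, $1\le l\le n$, are pairwise disjoint.
\item[(b)] Let $a\in E_n$, and let $x\in\partial X_i$, or $x\in V_i$ with $\|x-(l/n)p_i\|\ge1/n$. Then $at_{n,l}x$ is within distance $1/n$ of the boundary point $O_i(a\zeta^{m_n})\theta_x(l/n)$.
\end{itemize}
Condition (a) can be met because $t_{n,l}t_{n,l'}^{-1}$ induces the translation by $\frac{l-l'}n(1-\zeta^{m_n})p$. For $l\neq l'$ and large $m_n$ it is therefore outside the compact set $E_n^{-1}E_n$. For (b), the case $x\in\partial X_i$ is exact. If $x\in V_i$, then $at_{n,l}x$ is the sum of two vectors. One is $a(sp_i)$, which is bounded independently of $m_n$. The other has direction $O_i(a\zeta^{m_n})\theta_x(s)$, and its norm tends to infinity with $m_n$, uniformly in $a$ and $x$.

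Put $F_n=\bigcup_lE_nt_{n,l}$. By (a) this is a F{\o}lner sequence. Its $n$ pieces have equal Haar measure, since the $t_{n,l}$ are conjugate to each other. For a given $x$, at most two indices $l$ are not covered by (b). So for $x,y\in X_i$,
\[
\Bigl|d_n^\F(x,y)-\frac1n\sum_{l=1}^n\|\theta_x(l/n)-\theta_y(l/n)\|\Bigr|\le\frac{10}n .
\]
By the bound on the variation, this Riemann sum is within $8/n$ of $\sigma(x,y)$. Thus $d_n^\F\to\sigma$ uniformly on each $X_i\times X_i$, and $(X,G)$ is $\F$-equicontinuous in the mean.

However, in $V_1$ we have $\zeta^{-m}p_1\to0$, whereas by \eqref{subinv}
\[
D(0,\zeta^{-m}p_1)=D(0,p_1)\ge\sigma(0,p_1)=2 .
\]
So $(X,G)$ is not Weyl mean equicontinuous, and (4) fails.
\end{proof}

Our last example shows that Theorem \ref{main} does not extend to locally compact groups as it stands.

\begin{exa}\label{sol}
Let $\mathrm{Sol}=\R^2\rtimes\R$, where $r\in\R$ acts by $\operatorname{diag}(e^r,e^{-r})$. Let $G$ be the group of affine maps of $\R^2$ generated by $\mathrm{Sol}$ and the exchange of the two coordinates. The abelianization of $G$ has order two, so every quotient of $G$ has trivial modular function. Hence $G$ satisfies all conditions of Theorem \ref{lie}.

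But $G$ is not FC-hypercentral, since it has no bounded element except $e$. Indeed, a non-zero translation has unbounded conjugates under the diagonal matrices, and an element with non-trivial linear part has unbounded conjugates under the translations.

The subgroup $\mathrm{Sol}$, which has index two in $G$, maps onto the non-unimodular group of the maps $x\mapsto ax+b$, $a>0$. So it satisfies none of the conditions of Theorem \ref{lie}.
\end{exa}

\end{document}
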